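# A short proof of well-posedness for the two-phase periodic Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme and Matioc proved that the periodic two-phase Stokes flow with surface tension, gravity and arbitrary viscosities is well-posed in $H^r$ for $3/2<r<2$, with parabolic smoothing and a continuation criterion. We give a short, self-contained proof, valid for all $r>3/2$. The difference quotient of an $H^r$ function lies in the Banach algebra $H^{r-1/2}(\mathbb T^2)$, so the Hilbert transform is the only singular integral operator that has to be estimated. One Gårding inequality, combined with translation invariance, then gives the whole theorem.

## 1. Introduction

### The problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We identify $\mathbb R^2$ with $\mathbb C$ and write $a\cdot b$ for the Euclidean product. A function $f:\mathbb T\to\mathbb R$, with mean $\langle f\rangle$, determines
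$$Z(\xi)=\xi+if(\xi),\quad \omega=|Z'|,\quad \tau=Z'/\omega,\quad n=iZ'=(-f',1),\quad \kappa=f''/\omega^3 .$$
Note that $\tau'=\kappa n$. The graph $\Gamma$ of $f$ splits $\mathbb T\times\mathbb R$ into $\Omega^\pm=\{x_2\gtrless f(x_1)\}$. We write $w^\pm(\xi)$ for the limit of $w$ at $Z(\xi)$ from $\Omega^\pm$, and $[w]=w^+-w^-$.

Fix $\Theta\in\mathbb R$ and $\sigma,\mu^\pm>0$. Let $\mu=\mu^\pm$ in $\Omega^\pm$, and let $\mathsf T(w,q)=-qI+\nabla w+\nabla w^\top$. At each time $t>0$, the velocity $v$, the pressure $q$ and an unknown vector $c_\Gamma\in\mathbb R^3$ satisfy
$$\begin{aligned}
&\mu\Delta v=\nabla q,\quad \operatorname{div}v=0&&\text{in }\Omega^\pm,\\
&[v]=0,\quad [\mathsf T(\mu v,q)]\,n=(\Theta f-\sigma\kappa)\,n&&\text{on }\Gamma,\\
&(\mu v,q)\to\pm c_\Gamma&&\text{uniformly as }x_2\to\pm\infty.
\end{aligned}\tag{1}$$
The interface moves according to
$$\partial_tf=n\cdot v^\pm,\qquad f(0)=f_0.\tag{2}$$
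We call $(v,q)$ *classical* if $v\in C^2(\Omega^\pm)\cap C^1(\overline{\Omega^\pm})$ and $q\in C^1(\Omega^\pm)\cap C(\overline{\Omega^\pm})$.

**Theorem 1.** *Let $r>3/2$ and $f_0\in H^r(\mathbb T)$.*

(i) *Problem (1)–(2) has a unique maximal solution $(f,v,q,c_\Gamma)$ such that*
$$f\in C([0,T_+),H^r)\cap C^1([0,T_+),H^{r-1}),\qquad T_+\in(0,\infty],$$
*and such that $f(t)\in H^3$ and $(v(t),q(t))$ is classical for each $t\in(0,T_+)$.*

(ii) *$f\in C^\infty((0,T_+)\times\mathbb T)$.*

(iii) *If $\|f(t)\|_{H^r}$ is bounded on $[0,T]\cap[0,T_+)$ for every $T>0$, then $T_+=\infty$.*

(iv) *If $f_0^j\to f_0$ in $H^r$ and $T<T_+$, then the corresponding solutions exist on $[0,T]$ for large $j$ and converge to $f$ in $C([0,T],H^r)$.*

### Previous work

For $3/2<r<2$, statements (i)–(iii) are the main theorem of Böhme and Matioc [1, Theorem 1.1]; see also [3]. They had treated equal viscosities in [2]. Their method goes back to the work of Matioc and Prokert on the non-periodic problem [4, 5]. I know of no other proof.

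The proof in [1] uses a four-index family of singular integral operators, many of whose properties are imported from [2]. Two Rellich identities invert the double-layer equation in $L^2$, and further estimates carry this to $H^{r-1}$ and $H^2$. Partitions of unity, frozen coefficients and a homotopy show that the linearization generates an analytic semigroup. Lunardi's theory of fully nonlinear parabolic equations [6] is then applied, with the details referred to [5].

### What is new

The main contribution is the proof in §§2–5. It uses none of that machinery and no result of [1–6]. It rests on three observations.

1. Apart from the Hilbert transform, the boundary operators have kernels in the algebra $H^{r-1/2}(\mathbb T^2)$. Their boundedness, compactness and smooth dependence on $f$ follow together (Lemma 3).
2. Eigenvalues of compact operators persist under perturbation. Invertibility therefore has to be checked only for smooth interfaces, where it follows from Green's formula (Lemma 4).
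3. One Gårding inequality controls the difference of two solutions. Comparing a solution with its own translates then gives the $H^r$ bound, and the same inequality gives smoothing (§5).

The range $r\ge2$ and statement (iv) come with the proof. As a by-product, §6 shows that all non-flat equilibria are unstable, which [1] leaves open for large amplitudes.

Several ingredients are classical. The potentials in §2 are periodic versions of the Goursat and Sherman–Lauricella representations, used numerically in [7]. Splitting off the Hilbert transform is the small-scale decomposition of [8]; see [9] for Stokes flow. The half-derivative count in Lemma 3 extends Douglas's formula for the $H^{1/2}$ norm. The energy argument in Lemma 4 is that of Poincaré and Plemelj. Comparison with translates is familiar from $BV$ bounds for conservation laws and from Angenent's parameter trick.

### Notation and tools

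Put $\Lambda_k=(1+k^2)^{1/2}$ and $\|h\|_s^2=\sum_k\Lambda_k^{2s}|\hat h_k|^2$. Let $\Lambda$ be the Fourier multiplier with symbol $\Lambda_k$, and let $\Pi_N$ be the projection onto frequencies $|k|\le N$. The Hilbert transform
$$\mathcal H\varphi(\xi)=\frac1{2\pi}\,\mathrm{PV}\!\int_{\mathbb T}\cot\frac{\xi-\eta}2\,\varphi(\eta)\,d\eta$$
has symbol $-i\operatorname{sgn}k$. Beyond elementary analysis we use three textbook facts.

**(F1)** For $s>m/2$, $H^s(\mathbb T^m)$ is a Banach algebra. For $F\in C^\infty(\mathbb R^l)$, the map $u\mapsto F\circ u$ is $C^\infty$ from $H^s(\mathbb T^m,\mathbb R^l)$ to $H^s(\mathbb T^m)$ [10, Ch. 5].

**(F2)** The Cauchy integral of a $C^1$ density $\varphi$ on a $C^2$ curve extends continuously to the curve from the left and from the right. Its boundary values are the principal value plus $\varphi/2$ and minus $\varphi/2$, respectively [11, Ch. 2].

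**(F3)** The nonzero spectrum of a compact operator consists of isolated eigenvalues. If the operator has one in an open set $U\subset\mathbb C\setminus\{0\}$, then so does every compact operator close to it in norm [12, III.6 and IV.3].

## 2. Stokes flows with prescribed jumps

In this section $f\in C^2$ and $z=x_1+ix_2$. We have
$$2\partial_zw=\operatorname{div}w+i\operatorname{curl}w,\qquad \Delta w-\nabla q=2\partial_{\bar z}(2\partial_zw-q).$$
Hence the Stokes equations $\Delta w=\nabla q$, $\operatorname{div}w=0$ hold if and only if
$$\partial_zw=P-\bar P,\qquad q=-4\operatorname{Re}P,\qquad P\text{ holomorphic}.\tag{3}$$
In that case $4P=-q+i\operatorname{curl}w$ and $(\nabla w+\nabla w^\top)n=2\bar n\,\partial_{\bar z}w$. The chain rule $(w^\pm)'=Z'(\partial_zw)^\pm+\bar Z'(\partial_{\bar z}w)^\pm$ then gives
$$\mathsf T(w,q)^\pm\,n=2i\big(2P^\pm Z'-(w^\pm)'\big).\tag{4}$$

Call a function *balanced* if it converges uniformly to constants as $x_2\to\pm\infty$ and these two constants have sum zero. Given $b,g\in C^1(\mathbb T,\mathbb C)$, we look for a balanced classical solution $(w,q)$ of the Stokes equations in $\Omega^\pm$ with
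$$[w]=b,\qquad [\mathsf T(w,q)]\,n=2ig'.\tag{5}$$
Define
$$\begin{aligned}
\mathcal C\varphi(z)&=\frac1{4\pi i}\int_{\mathbb T}\cot\frac{Z(\eta)-z}2\,\varphi(\eta)Z'(\eta)\,d\eta,\\
\mathcal E\varphi(z)&=\frac1{2\pi}\int_{\mathbb T}(x_2-f(\eta))\cot\frac{Z(\eta)-z}2\,\varphi'(\eta)\,d\eta.
\end{aligned}$$
With $\varphi=(b+g)/2$ and $\chi=(b-g)/2$, set
$$W=\mathcal C\varphi+\overline{\mathcal C\bar\chi+\mathcal E\varphi},\qquad P=\partial_z\mathcal C\varphi=\mathcal C(\varphi'/Z').\tag{6}$$
The last equality is an integration by parts.

**Lemma 2.** *The only possible solution of problem (5) is $(W,-4\operatorname{Re}P)$. If $f,b,g$ are smooth, this pair is a solution. Moreover, $P$ and $\nabla W$ decay exponentially as $|x_2|\to\infty$.*

*Proof.* We have $\partial_{\bar z}\mathcal E\varphi=-P$, so (3) holds for $W$ and $P$. The kernel of $\mathcal E$ is bounded for bounded $x_2$, so $\mathcal E\varphi$ is continuous across $\Gamma$ by dominated convergence. Fact (F2) applies to $\mathcal C$, because $\frac12\cot\frac\zeta2-\frac1\zeta$ is holomorphic near $0$. Thus $[W]=\varphi+\chi=b$.

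As $x_2\to\pm\infty$, the cotangent tends to $\pm i$ and its derivative tends to $0$, both exponentially. Since $\int\varphi'=0$, it follows that $W$ is balanced and that $P$ and $\nabla W$ decay exponentially.

Suppose the data are smooth. Iterating $\partial_z\mathcal C\psi=\mathcal C(\psi'/Z')$ shows that $\mathcal C\psi$ is smooth up to $\Gamma$ from each side whenever $\psi$ is smooth. The same then holds for $\mathcal E\varphi=2i\big(x_2P-\mathcal C(f\varphi'/Z')\big)$. By (4), the jump of $\mathsf Tn$ is $2i(2\varphi'-b')=2ig'$. So we have a solution.

Now let $(w,q)$ be any solution for $C^1$ data, and let $\tilde P$ be its function from (3). By (4) and (5), $[\tilde P]=\varphi'/Z'$. Since $\operatorname{Re}\tilde P$ is bounded, $\tilde P$ has a removable singularity at $0$ as a function of $e^{\pm iz}$. So it has limits $p_\pm$ as $x_2\to\pm\infty$. These limits are real, because $w$ is bounded and
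$$\frac{d}{dx_2}\langle w_1(\cdot,x_2)\rangle=-4\langle\operatorname{Im}\tilde P(\cdot,x_2)\rangle\qquad\text{for large }|x_2|.$$
As $q$ is balanced, $p_++p_-=0$. The residue theorem on $\Omega^\pm\cap\{|x_2|<R\}$, with $R\to\infty$, gives
$$\tilde P=\mathcal C([\tilde P])+\tfrac12(p_++p_-)=P.$$
Hence $\overline{w-W}$ is holomorphic off $\Gamma$, continuous across $\Gamma$, and balanced. It vanishes by the theorems of Morera and Liouville. ∎

We next compute $W^++W^-$. Define on $\mathbb T^2$
$$d=f(\eta)-f(\xi),\qquad Q=d\cot\frac{\eta-\xi}2.$$
The addition formulas give
$$A:=\frac{\sin\frac12(Z(\eta)-Z(\xi))}{\sin\frac12(\eta-\xi)}=\cosh\frac d2+iQ\,\frac{\sinh(d/2)}d .$$
Since $\operatorname{Re}A\ge1$, the two kernels
$$L=\log A,\qquad M=-d\cot\frac{Z(\eta)-Z(\xi)}2=\frac{id\sinh(d/2)-Q\cosh(d/2)}A\tag{7}$$
are *smooth functions of $(d,Q)\in\mathbb R^2$*.

For a kernel $K$, put
$$I_K\varphi(\xi)=\frac1\pi\int_{\mathbb T}K(\xi,\eta)\varphi'(\eta)\,d\eta.$$
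By definition, $2(\mathcal E\varphi)^\pm=I_M\varphi$. Also
$$Z'(\eta)\cot\frac{Z(\eta)-Z(\xi)}2=\cot\frac{\eta-\xi}2+2\partial_\eta L,$$
so (F2) and an integration by parts give $(\mathcal C\varphi)^++(\mathcal C\varphi)^-=i\mathcal H\varphi+iI_L\varphi$. Since $\varphi-\chi=g$,
$$W^++W^-=i\mathcal Hg+iI_L\varphi+\overline{iI_L\bar\chi+I_M\varphi}=:i\mathcal Hg+\mathcal D_fb+\mathcal S_fg.\tag{8}$$
The real-linear operators $\mathcal D_f$ and $\mathcal S_f$ are defined by substituting $\varphi=(b+g)/2$ and $\chi=(b-g)/2$. Note that the Hilbert transform does not act on $b$.

## 3. Smoothing and invertibility

Let $\rho>3/2$ and $\varepsilon=\min\{\rho-\frac32,\frac12\}$.

**Lemma 3.** *The maps $f\mapsto\mathcal D_f$ and $f\mapsto\mathcal S_f$ are $C^\infty$ from $H^\rho$ to $\mathcal L(H^{\rho-1},H^{\rho-1+\varepsilon})$.*

*Proof.* For $k\ge1$,
$$(e^{ik\eta}-e^{ik\xi})\cot\frac{\eta-\xi}2=i(e^{i\eta}+e^{i\xi})\sum_{j=0}^{k-1}e^{ij\xi}e^{i(k-1-j)\eta}.$$
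Conjugation gives the formula for $k\le-1$. Thus the $k$-th mode of $f$ contributes at most $|k|+1$ modes to $Q$. Their coefficients have modulus at most $2|\hat f_k|$. Their frequencies $(j,l)$ satisfy $j+l=k$ and $j^2+l^2\le k^2$. Different values of $k$ give disjoint frequencies, so
$$\|Q\|^2_{H^{\rho-1/2}(\mathbb T^2)}\le4\sum_k(|k|+1)\Lambda_k^{2\rho-1}|\hat f_k|^2\le6\|f\|_\rho^2 .$$
Therefore $f\mapsto(d,Q)$ is a bounded linear map into $H^{\rho-1/2}(\mathbb T^2,\mathbb R^2)$. Since $\rho-\frac12>1$, (7) and (F1) show that $L$ and $M$ lie in $H^{\rho-1/2}(\mathbb T^2)$ and depend smoothly on $f$.

Finally, the $j$-th Fourier coefficient of $I_K\varphi$ is $2\sum_l il\,\hat K_{j,-l}\hat\varphi_l$, and
$$\Lambda_j^{\rho-1+\varepsilon}\Lambda_l^{1/2-\varepsilon}\le(1+j^2+l^2)^{(\rho-1/2)/2}.$$
The Cauchy–Schwarz inequality gives
$$\|I_K\varphi\|_{\rho-1+\varepsilon}\le2\|K\|_{H^{\rho-1/2}(\mathbb T^2)}\|\varphi\|_{1/2+\varepsilon}.$$
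Since $\frac12+\varepsilon\le\rho-1$, the lemma follows. ∎

**Lemma 4.** *If $f\in H^\rho$ and $-1<a<1$, then $1-a\mathcal D_f$ is invertible on $H^{\rho-1}$.*

*Proof.* In this proof we regard velocities as vectors in $\mathbb R^2$ and complexify, so that they take values in $\mathbb C^2$. By Lemma 3, $\mathcal D_f$ is compact on $H^{\rho-1}$ and depends continuously on $f$. It suffices to exclude eigenvalues with $|\lambda|>1$. By (F3) and density, it suffices to do this for smooth $f$.

So let $f$ be smooth and $\mathcal D_fb=\lambda b$ with $|\lambda|>1$. The kernels are smooth, hence so is $b$. Apply Lemma 2 with $g=0$ to the real and imaginary parts of $b$. By (5) and (8), we obtain a balanced flow $(w,q)$ with
$$w^\pm=\tfrac12(\lambda\pm1)b,\qquad \mathsf T^+n=\mathsf T^-n=:\Sigma.$$
We have $\operatorname{div}(\mathsf T\bar w)=\frac12|\nabla w+\nabla w^\top|^2$, and $\mathsf T$ decays at infinity. Hence
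$$e^\pm:=\int_{\Omega^\pm}|\nabla w+\nabla w^\top|^2\,dx=\mp(\bar\lambda\pm1)\int_{\mathbb T}\Sigma^\top\bar b\,d\xi .$$
It follows that $\bar\lambda(e^++e^-)=e^+-e^-$. Since $|\lambda|>1$, this forces $e^\pm=0$.

In each phase $w$ is therefore a periodic rigid motion, that is, a constant. As $w$ is balanced, $\lambda b=w^++w^-=0$. ∎

## 4. The evolution equation

The function $(f-\langle f\rangle)Z'$ has mean zero. Let $G(f)$ be its primitive with mean zero, and put
$$g(f)=\frac{i\sigma}2\tau+\frac\Theta2G(f),\qquad\text{so that}\qquad 2ig(f)'=\big(\Theta(f-\langle f\rangle)-\sigma\kappa\big)n.$$
For $f\in H^\rho$, Lemma 4 provides a unique $u=u(f)\in H^{\rho-1}$ with
$$(\mu^++\mu^-)u-(\mu^+-\mu^-)\mathcal D_fu=(i\mathcal H+\mathcal S_f)\,g(f).\tag{9}$$
By uniqueness, $u(f)$ does not depend on the choice of $\rho$. Define
$$\Psi(f)=n\cdot u(f).$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H^{\rho-1/2}$. The inner product extends to a pairing with $|(a,h)|\le\|a\|_{\rho-1}\|h\|_\rho$.

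**Proposition 5.** *Let $\rho>3/2$.*

(a) *$\Psi\in C^\infty(H^\rho,H^{\rho-1})$, $\Psi(0)=0$, and $\Psi$ commutes with translations in $\xi$.*

(b) *For $f\in H^3$, problem (1) has at most one classical solution, and any such solution satisfies $v^\pm=u(f)$. For smooth $f$, a classical solution exists.*

(c) *For every compact set $B\subset H^\rho$ there are $c,C>0$ such that*
$$(D\Psi(f)h,h)\le-c\|h\|_\rho^2+C\|h\|^2\qquad(f\in B,\ h\in H^\rho).\tag{10}$$

*Proof.* (a) Smoothness follows from (F1), Lemma 3 and the smoothness of operator inversion. Translating $f$ translates $g(f)$, and it translates $L$ and $M$ in both variables. Finally, $g(0)$ is constant, so $u(0)=0$.

(b) Put $w=\mu v$, and $\tilde q=q\pm\Theta\langle f\rangle/2$ in $\Omega^\pm$. Then $(v,q)$ solves (1) with trace $u$ if and only if $(w,\tilde q)$ solves problem (5) with
$$b=(\mu^+-\mu^-)u,\qquad g=g(f),$$
and, in addition, $w^++w^-=(\mu^++\mu^-)u$.

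For $f\in H^3\subset C^2$ and a classical solution, $b$ and $g$ are $C^1$. Lemma 2 and (8) show that the trace $u\in H^1$ solves (9). Hence $u=u(f)$, and Lemma 2 determines $v$, $q$ and $c_\Gamma$. Conversely, if $f$ is smooth then so is $u(f)$, and Lemma 2 with (8) and (9) gives a solution.

(c) Let $\gamma=\sigma/(2(\mu^++\mu^-))$. By (9) and Lemma 3,
$$u(f)=-\gamma\mathcal H\tau+U(f),\qquad U\in C^\infty(H^\rho,H^{\rho-1+\varepsilon}).$$
Since $D\tau(f)h=\omega^{-3}nh'$, we get
$$D\Psi(f)h=-u_1h'-\gamma\,n\cdot\mathcal H(\omega^{-3}nh')+n\cdot DU(f)h.$$
The last term is a compact operator from $H^\rho$ to $H^{\rho-1}$.

Write $\equiv$ for equality modulo compact operators on $L^2$. For multiplication by $a\in H^{\rho-1}$,
$$\Lambda^{\rho-1}a\Lambda^{1-\rho}\equiv a,\qquad \mathcal Ha\equiv a\mathcal H.$$
Indeed, these operators have norm at most $C\|a\|_{\rho-1}$ by (F1), so by density it suffices to take $a=e^{im\xi}$. Each difference then maps $e^{ik\xi}$ to $o(1)e^{i(k+m)\xi}$ as $|k|\to\infty$, and so is compact.

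Also $\Lambda^{-1}\partial_\xi\equiv-\mathcal H$, $\mathcal H^2\equiv-1$, $\mathcal H^*=-\mathcal H$ and $|n|=\omega$. Therefore
$$\mathcal A:=\Lambda^{\rho-1}D\Psi(f)\Lambda^{-\rho}\equiv u_1\mathcal H-\frac\gamma\omega,\qquad \frac{\mathcal A+\mathcal A^*}2=-\frac\gamma\omega+\mathcal K$$
with $\mathcal K$ compact. Since $\mathcal K(1-\Pi_N)\to0$ in norm, for every $\delta>0$ we have
$$\|\mathcal K\psi\|_0\le\delta\|\psi\|_0+C_\delta\|\psi\|_{-1/2}.$$
Take $\psi=\Lambda^\rho h$. Then $(D\Psi(f)h,h)=(\mathcal A\psi,\psi)_{L^2}$, and $\gamma/\omega$ has a positive minimum. Young's inequality gives (10) for this $f$.

By continuity of $D\Psi$, the inequality persists near $f$ with $c/2$ in place of $c$. Finitely many such neighbourhoods cover $B$. ∎

The formulas for $c_\Gamma=(c_1,c_2,c_3)$ listed in [1, (1.1)] hold automatically. Since $\tilde q\to0$, we have $c_3=-\Theta\langle f\rangle/2$. Integrating $\operatorname{div}v$ and $\operatorname{curl}v$ over $\{|x_2|<R\}$ gives
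$$c_2=0,\qquad \lim_{R\to\infty}\int_{|x_2|<R}\operatorname{curl}v\,dx=-2\pi c_1\Big(\frac1{\mu^+}+\frac1{\mu^-}\Big).$$

## 5. Proof of Theorem 1

From now on we use only Proposition 5. Choose $\rho$ with $\max\{\frac32,r-\frac12\}<\rho<r$, and put $\theta=r-\rho+\frac12\in(0,1)$. With $\delta_yf=f(\cdot+y)-f$, define
$$\|f\|_*^2=\|f\|^2+\int_{\mathbb R}\frac{\|\delta_yf\|^2}{|y|^{1+2\theta}}\,dy=\sum_k\Lambda_k^{2\rho-1}(1+c_\theta|k|^{2\theta})|\hat f_k|^2,\tag{11}$$
where $c_\theta>0$. This is an equivalent norm on $H^r$. Its closed balls $B_R$ are convex, compact in $H^\rho$, and invariant under translations and under $\Pi_N$.

Let $\Pi_\infty=I$. For $N\le\infty$, an *$N$-solution* is a function $f\in C([0,T],H^\rho)\cap C^1([0,T],H^{\rho-1})$ with
$$f=\Pi_Nf,\qquad\partial_tf=\Pi_N\Psi(f).$$
Given $R>0$, let $C_R$ be the constant $C$ in (10) for $B=B_{3R}$. Put $T_R=(\ln2)/C_R$.

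**Step 1: comparison.** Let $f,\tilde f$ be $N$-solutions with values in $B_{3R}$, and let $h=f-\tilde f$. By (10),
$$\frac12\frac d{dt}\|h\|^2=\int_0^1\big(D\Psi(\tilde f+sh)h,h\big)\,ds\le C_R\|h\|^2.$$
Hence
$$\|f(t)-\tilde f(t)\|\le e^{C_Rt}\|f(0)-\tilde f(0)\|.\tag{12}$$
By Proposition 5(a), we may take for $\tilde f$ either $0$ or a translate of $f$. With (11), this yields
$$\|\delta_yf(t)\|\le e^{C_Rt}\|\delta_yf(0)\|,\qquad\|f(t)\|_*\le e^{C_Rt}\|f(0)\|_*.\tag{13}$$

**Step 2: existence.** Let $f_0\in B_R$. For finite $N$, the $N$-solution $f_N$ with initial value $\Pi_Nf_0$ solves an ordinary differential equation. By (13) and a continuity argument, it exists on $[0,T_R]$ and stays in $B_{2R}$.

The map $\Psi$ is bounded on this compact set, so the $f_N$ are uniformly Lipschitz with values in $H^{\rho-1}$. By interpolation they are equicontinuous in $H^\rho$. By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,T_R],H^\rho)$ to a function $f$ with values in $B_{2R}$. Passing to the limit in
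$$f_N(t)=\Pi_Nf_0+\int_0^t\Pi_N\Psi(f_N(s))\,ds$$
shows that $f$ is an $\infty$-solution with $f(0)=f_0$.

By (13), $\|\delta_yf(t)\|\le2\|\delta_yf_0\|$. Dominated convergence in (11) therefore gives $f\in C([0,T_R],H^r)$. Proposition 5(a), with $r$ in place of $\rho$, then gives $f\in C^1([0,T_R],H^{r-1})$.

**Step 3: smoothing.** For finite $N$, put
$$X_k=\|\partial_\xi^kf_N\|_\rho,\qquad Y_k=\|\partial_\xi^kf_N\|.$$
Hölder's inequality for the Fourier series gives
$$X_k^2\le\sqrt2\,Y_kY_{k+1},\qquad Y_k^3\le Y_{k-1}X_k^2\qquad(k\ge1).\tag{14}$$
We claim that $Y_k$ is bounded on $[t_0,T_R]$ for every $t_0>0$, uniformly in $N$ and in $f_0\in B_R$. This is clear for $k=0$. Let $k\ge1$, and assume the claim for $Y_0,\dots,Y_{k-1}$.

Differentiate the identity $\Psi(f_N)(\cdot+y)=\Psi(f_N(\cdot+y))$ $k$ times at $y=0$. This gives
$$\partial_\xi^k\Psi(f_N)=D\Psi(f_N)\partial_\xi^kf_N+F_k,$$
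where $F_k$ is a finite sum of terms
$$D^j\Psi(f_N)[\partial_\xi^{k_1}f_N,\dots,\partial_\xi^{k_j}f_N],\qquad j\ge2,\quad k_i\ge1,\quad k_1+\dots+k_j=k.$$
Each $D^j\Psi$ is bounded on the compact set $B_{2R}$. So such a term has $H^{\rho-1}$ norm at most $CX_{k_1}\cdots X_{k_j}$.

On $[t_0,T_R]$, (14) shows that the factors with $k_i\le k-2$ are bounded. At most two factors have $k_i=k-1$, and each of them is at most $CY_k^{1/2}$. Hence $\|F_k\|_{\rho-1}\le C(1+Y_k)$. By (10), Young's inequality and (14),
$$\frac d{dt}Y_k^2\le-2cX_k^2+CY_k^2+C(1+Y_k)X_k\le C'-c'Y_k^3,\qquad c'>0.$$
For a large constant $C''$, the function $C''(t-t_0)^{-2}$ is a supersolution of $\dot p=C'-c'p^{3/2}$ on $(t_0,T_R]$, and it is infinite at $t_0$. Thus $Y_k^2\le C''(t-t_0)^{-2}$, whatever the value of $Y_k(t_0)$. Since $t_0$ is arbitrary, the claim follows.

The limit $f$ is therefore bounded in every $H^s$ on $[t_0,T_R]$. By interpolation it is continuous there in every $H^s$. If $f\in C^m((0,T_R],H^s)$ for all $s$, then the same holds for $\partial_tf=\Psi(f)$, by Proposition 5(a). Induction on $m$ gives $f\in C^\infty((0,T_R]\times\mathbb T)$.

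**Step 4: conclusion.** By Proposition 5(b), every solution in the class of Theorem 1(i) solves $\partial_tf=\Psi(f)$, and $f$ determines $(v,q,c_\Gamma)$. On a compact time interval, any two such solutions lie in a common ball. So (12) gives uniqueness.

Conversely, the solution from Step 2 is smooth for $t>0$. By Proposition 5(b) it yields a solution of (1)–(2) in the stated class. Gluing local solutions gives the maximal solution, and Step 3 applies near each positive time. This proves (i) and (ii).

If $T_+<\infty$ and $f$ stays in some $B_R$, restart at a time later than $T_+-T_R$. This extends $f$ beyond $T_+$, a contradiction. So (iii) holds.

For (iv), first let $f_0^j,f_0\in B_R$ and $t\le T_R$. Put $h=f^j-f$. By (12) and (13),
$$\|h(t)\|\le2\|h(0)\|,\qquad\|\delta_yh(t)\|\le4\min\{\|h(0)\|,\|\delta_yf_0\|\}+2\|\delta_yh(0)\|.$$
Dominated convergence in (11) gives $\sup_t\|h(t)\|_*\to0$. Now take $R>\max_{[0,T]}\|f\|_*$ and repeat this finitely many times. ∎

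## 6. A by-product: stability of equilibria

This section is not needed for Theorem 1. Since $\operatorname{div}v=0$ and $c_2=0$, the flow preserves $\langle f\rangle$. As in [1], we restrict to functions with mean zero. Put
$$m_k=\frac{\sigma k+\Theta/k}{2(\mu^++\mu^-)}\qquad(k\ge1).$$

**Corollary 6.** *Let $r>3/2$.*

(a) *If $\sigma+\Theta>0$ and $0<\vartheta<\min_km_k$, then solutions with small $\|f_0\|_r$ are global and satisfy*
$$\|f(t)\|_r+\|\partial_tf(t)\|_{r-1}\le Ce^{-\vartheta t}\|f_0\|_r.$$

(b) *Every equilibrium $f_*\ne0$ is unstable in $H^r$. So is $f_*=0$ if $\sigma+\Theta\le0$.*

This contains the stability and instability assertions of [1, Theorem 1.2], which cover flat and small equilibria. The rest of that theorem describes bifurcation curves of the ordinary differential equation $\sigma\kappa=\Theta f$, and we do not revisit it.

*Proof.* (a) At $f=0$ we have $L=M=0$, $u=0$, and $g$ is constant. So (9) shows that $D\Psi(0)$ is the Fourier multiplier with symbol $-m_{|k|}$. For $h$ with mean zero, (10) therefore holds with $C=-\vartheta$ at $f=0$, and hence on a small ball. Step 1 gives $\|f(t)\|_*\le e^{-\vartheta t}\|f_0\|_*$. Now use Theorem 1(iii) and the bound $\|\Psi(f)\|_{r-1}\le C\|f\|_r$ near $0$.

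(b) We use LaSalle's argument with the energy $\mathcal F(f)=\int_{\mathbb T}(\sigma\omega+\frac12\Theta f^2)\,d\xi$. For $t>0$, Green's formula gives
$$\frac d{dt}\mathcal F(f)=\int_{\mathbb T}(\Theta f-\sigma\kappa)\,n\cdot u\,d\xi=-\frac12\int\mu|\nabla v+\nabla v^\top|^2\,dx.$$
If this vanishes, then $v$ is constant and $q=0$, so $\sigma\kappa=\Theta f$. Conversely, that equation gives $u=0$. Thus the equilibria are the critical points of $\mathcal F$, and $\mathcal F$ decreases strictly away from them.

*The point $f_*$ is not a local minimum.* If $f_*\neq0$, testing $\sigma\kappa=\Theta f_*$ with $f_*$ gives
$$\frac{d^2}{ds^2}\mathcal F(sf_*)\Big|_{s=1}=\sigma\int_{\mathbb T}(f_*')^2(\omega^{-3}-\omega^{-1})\,d\xi<0.$$
If $\sigma+\Theta\le0$, then $\mathcal F(s\cos)<\mathcal F(0)$ for $s\ne0$, because $\sqrt{1+p^2}<1+p^2/2$ for $p\neq0$.

*Equilibria near $f_*$ have energy $\mathcal F(f_*)$.* An equilibrium with maximum value $a$ is a translate of the solution $\phi_a$ of
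$$\sigma\phi''=\Theta\phi(1+\phi'^2)^{3/2},\qquad\phi(0)=a,\quad\phi'(0)=0.$$
The conditions for $2\pi$-periodicity are analytic in $a$ near $a_*=\max f_*$. So either $a_*$ is an isolated solution of these conditions, or they hold for all nearby $a$. In the second case $(\phi_a)$ is a curve of critical points, along which $\mathcal F$ is constant.

Choose a closed ball around $f_*$ in which all equilibria have energy $\mathcal F(f_*)$. There are data $f_0$ arbitrarily close to $f_*$ with $\mathcal F(f_0)<\mathcal F(f_*)$. Suppose the solution from such an $f_0$ stays in the ball. Then it is global, and the uniform bounds of Step 3 give a limit point $f_\infty$ in $H^r$ as $t\to\infty$. By Theorem 1(iv), $\mathcal F$ is constant along the solution starting at $f_\infty$. So $f_\infty$ is an equilibrium in the ball with $\mathcal F(f_\infty)<\mathcal F(f_*)$, a contradiction. ∎
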